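# Inelasticity of head-on collisions of solitary solutions to the Vlasov–Poisson equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Head-on collisions of ion-acoustic solitary waves with Schamel-distributed trapped electrons are analysed with both species kinetic. Simulations have classified these waves as stable when the Mach number is slightly above one. We treat that limit rigorously, letting the amplitude and the electron-to-ion mass ratio vanish at a fixed ratio $V$ of the sound speed to the trapping speed. There are three findings. (I) The density pulses pass through each other, but the trapped distribution is never restored, whatever the amplitudes, the trapping parameters and $V>0$. This happens although the incoming waves obey net neutrality exactly. (II) The loss follows explicit laws. As $V\to0$, equal waves keep exactly the inner fraction $1/\sqrt2$ of their trapped phase-space area, and only flat-topped waves recover their distribution. A weak hole can lose almost all of its trapped electrons in one collision. (III) The cores of equal, slow waves rotate around each other $1/(\sqrt{10}\,V)$ times, to leading order.

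## I. Introduction

Spacecraft routinely record electrostatic solitary waves in the magnetosphere, and many of them are identified as electron phase-space holes [13,15]. Their stationary theory goes back to Bernstein, Greene and Kruskal [3]. Schamel [20] described the trapped electrons by one parameter $\beta$, which gives a hole for $\beta<0$, a hump for $\beta>0$, and Gurevich's flat top [8] for $\beta=0$. Near the sound speed, the trapped population travels with an ion density pulse [19,21].

Collisions of these structures have been studied mainly by simulation. Hosseini Jenab and Spanier [12] saw the trapped populations merge, rotate and split while the pulses survived. Hosseini Jenab and Brodin [10] collided identical Schamel solutions and sorted them into stable, semi-stable and unstable classes by increasing Mach number $M$. They regarded the waves just above $M=1$ as solitons of the Vlasov–Poisson system, and attributed the failure of the others to a violation of net neutrality. Later simulations found much faster holes that survive collisions [11].

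The closest analytical work is that of Krasovsky, Matsumoto and Omura [14], who argued from energy balance and phase mixing that collisions of electron holes are inelastic. Following resonant electrons in a prescribed wave is a classical approximation [16,18]. The rigorous ion-scale limits known to us either assume Boltzmann electrons [9] or rely on particle collisions [2,7], so they contain no independent trapped population.

The question addressed here is:

*Do Schamel waves near the sound speed emerge unchanged from a collision, and if not, what do they lose?*

We first derive the collision dynamics from the two-species Vlasov–Poisson system, with no closure assumption. The proof combines the modulated-energy method [4,9] with velocity averaging [6]. We then show that every collision is inelastic, and compute the loss in two limits. The slow limit uses standard ideas of separatrix crossing [5,17], but the statements needed are proved here. Recovery, erosion and nearly complete stripping all occur arbitrarily close to $M=1$, so the Mach number alone does not decide the outcome.

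## II. Basic Equations and the Analytical Scheme

Let $\varepsilon$ be small. The potential is measured in $\varepsilon^2T_e/e$, length in $\lambda_{De}/\sqrt\varepsilon$, velocity $u$ in the sound speed $c_s$, and time in $\lambda_{De}/(\sqrt\varepsilon c_s)$. Masses are measured in $T_e/c_s^2$. With $q_i=1$ and $q_e=-1$,

$$\partial_tf_s+u\,\partial_xf_s-\frac{q_s\varepsilon^2}{m_s}\phi_x\,\partial_uf_s=0,\qquad \varepsilon^3\phi_{xx}=n_e-n_i. \tag{1}$$

Here $n_s=\langle f_s\rangle$, and $\langle\cdot\rangle=\sqrt{m_s}\int\cdot\,du$ for species $s$. We let $\varepsilon\to0$ with $m_i$ fixed and

$$m_e=V^2\varepsilon^2 .$$

Thus $V$ is the sound speed divided by the trapping speed $\varepsilon v_{the}$. For hydrogen and an amplitude $0.05\,T_e/e$, $V\approx0.1$. We write $w=Vu$, and "area" means $\int dx\,dw$.

The backgrounds are $F_s=G_s(K_s)$, with $K_s=m_su^2/2$ and $\langle F_s\rangle=1$. The electrons are Maxwellian, $G_e(K)=e^{-K}/\sqrt{2\pi}$. The ions are warm and have a velocity cut-off $u_0<1$, as they also have in Ref. [10]. Precisely, $G_i$ is $C^2$, vanishes for $K\ge K_0=m_iu_0^2/2$, and has $G_i'<0$ for $K<K_0$. It is continued linearly at large negative $K$. The sound speed is defined by the linear dispersion relation

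$$\langle F_i\,(1-u)^{-2}\rangle=m_i. \tag{2}$$

### A. The initial solitary solutions

For a wave of speed $M$, put $\mathcal E=\frac12(w-VM)^2-\phi$. The Schamel distribution is $f_e=e^{\varepsilon^2p}/\sqrt{2\pi}$, where

$$p=\begin{cases}-\frac12\big[VM+\operatorname{sgn}(w-VM)\sqrt{2\mathcal E}\,\big]^2,&\mathcal E>0,\\[2pt] -\frac12V^2M^2-\beta\mathcal E,&\mathcal E<0.\end{cases} \tag{3}$$

The ion distribution vanishes for $u\ge M$, and otherwise

$$f_i=F_i\Big(M-\sqrt{(M-u)^2+2\varepsilon^2\phi/m_i}\,\Big). \tag{4}$$

Take $\beta<1$ and $M=1+\varepsilon\lambda$. Schamel's expansion [20] and Eq. (2) give

$$n_e=1+\varepsilon^2\phi-\frac{4(1-\beta)}{3\sqrt\pi}\varepsilon^3\phi^{3/2}+O(\varepsilon^4\phi),$$

$$n_i=1+\varepsilon^2\phi-2\gamma\lambda\varepsilon^3\phi+O(\varepsilon^4\phi),$$

where $\gamma=\langle F_i(1-u)^{-3}\rangle/m_i$ and the remainders are smooth in $\sqrt\phi$.

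Integrate Poisson's equation once and require $\phi_x=0$ at the crest $\phi=a$. The implicit function theorem fixes $\lambda=k^2/2\gamma+O(\varepsilon)$, with $k$ given below, and then

$$\phi_x^2=k^2\phi^2\big(1-\sqrt{\phi/a}\,\big)\big(1+O(\varepsilon)\big).$$

An exact solitary wave therefore exists. Its potential and field differ by an exponentially localized $O(\varepsilon)$ from those of

$$U(x)=a\,\mathrm{sech}^4\frac{kx}{4},\qquad k^2=\frac{16(1-\beta)\sqrt a}{15\sqrt\pi}. \tag{5}$$

By the continuity equation, each species has flux $-M$ in the wave frame. The net-neutrality condition of Ref. [10] thus holds exactly.

Take a right-moving wave $(a_+,\beta_+)$ centred at $x=-T$ and a left-moving wave $(a_-,\beta_-)$ centred at $x=T$. At $t=-T$ set

$$f_s=f_s^++f_s^--F_s \tag{6}$$

in the periodic box $|x|<1/\varepsilon$. An exponentially small multiple of $F_e$ is added to make the box neutral. Positivity is checked below. In one dimension such bounded, rapidly decaying data give a global solution with a Lipschitz field. The solution conserves energy and is transported by an area-preserving flow.

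### B. The fully kinetic limit

Write

$$W_\pm=U_\pm(x\mp t),\qquad W=W_++W_-,\qquad \mathcal E_\pm=\tfrac12(w\mp V)^2-W_\pm .$$

Let $p_\pm$ denote Eq. (3) with $M=\pm1$, $\phi=W_\pm$ and $\beta=\beta_\pm$.

**Theorem 1.** *Fix $V,T,a_\pm>0$ and $\beta_\pm<1$, and let $\varepsilon\to0$. For each $|t|\le T$, the solution of Eqs. (1) and (6) satisfies*

$$\frac{n_s-1}{\varepsilon^2}\to W,\qquad p_\varepsilon:=\frac{\sqrt{2\pi}f_e-1}{\varepsilon^2}\to p$$

*locally in $L^1$. The function $p$ equals $p_++p_-+w^2/2$ at $t=-T$ and is constant along the orbits of*

$$V^2\ddot x=W_x(x,t),\qquad w=V\dot x. \tag{7}$$

*Proof.* In this proof $W_\pm$ are periodized over the box, which changes them by an exponentially small amount. Constants $c,C>0$ do not depend on $\varepsilon$.

*Step 1: a modulated free energy.* Let $\omega(u)$ be smooth, odd, and equal to $1/u$ for $|u|\ge(1-u_0)/2$. Define

$$\chi=\varepsilon^2\sum_\pm W_\pm\,[1\pm\omega(u\mp1)],\qquad g_s=G_s(K_s+q_s\chi),\qquad h_s=f_s-g_s .$$

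The reference state $g_s$ is the linear wave with its resonance smoothed out. With the compactly supported function $r(u)=1-u\,\omega(u)$,

$$\chi_t+u\chi_x=\varepsilon^2(uW_x-\rho),\qquad \rho=\sum_\pm\pm\,\partial_xW_\pm\;r(u\mp1). \tag{8}$$

Let $P_s(\sigma)=\int_\sigma^\infty G_s$ and

$$R_s(f,\sigma)=\sup_{\sigma'}\int_{\sigma'}^{\sigma}[f-G_s(K)]\,dK=\mathcal C_s(f)+\sigma f+P_s(\sigma),$$

where $\mathcal C_s(f)=\sup_{\sigma'}[-\sigma'f-P_s(\sigma')]$. Set

$$D=\sum_s\int\langle R_s(f_s,K_s+q_s\chi)\rangle\,dx+\frac{\varepsilon^5}{2}\int(\phi_x-W_x)^2dx .$$

For the electrons, $R_e=f_e\ln(f_e/g_e)-h_e$, which lies between $(\sqrt{f_e}-\sqrt{g_e})^2$ and $h_e^2/g_e$. Since $f_e$ and $g_e$ are bounded, $R_e\ge ch_e^2$. For the ions, $R_i\ge ch_i^2$ because $G_i$ is Lipschitz. For $|u|\ge(1+u_0)/2$ we also have $g_i=0$, and the choice $\sigma'=K_0$ gives $R_i\ge cf_i$.

*Step 2: $D(-T)\le C\varepsilon^5$.* The field term is $O(\varepsilon^7)$. For the electrons, write $f_e^\pm=F_e\exp(\varepsilon^2z_\pm)$. Equation (3) gives

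$$|z_\pm-\phi_\pm|\le C\sqrt{\phi_\pm}/(1+|u|),$$

and similarly $|\chi/\varepsilon^2-W|\le CW/(1+|u|)$. These bounds are square integrable in $u$, and the electron bracket carries a factor $V\varepsilon$. Hence $\int\langle h_e^2/g_e\rangle dx\le C\varepsilon^5$. Also $f_e=F_e(1+O(\varepsilon^2))>0$.

For the ions, expansion of Eq. (4) shows that $h_i$ is an exponentially localized $O(\varepsilon^3)$ with bounded velocity support. Moreover, $f_i=G_i(\sigma')$ for some $\sigma'=K_i+O(\varepsilon^2)$. For $|u|\le u_0/2$ this holds because $G_i'\le-c$. For $|u|\ge u_0/2$ it holds because $F_i$ lies between $f_i^+$ and $f_i^-$, and therefore so does $f_i$. Thus $f_i\ge0$ and

$$R_i\le|K_i+\chi-\sigma'|\,|h_i|,$$

whose integral is $O(\varepsilon^5)$.

*Step 3: growth of $D$.* Let $J=\sum q_s\langle uf_s\rangle$ and $J_g=\sum q_s\langle ug_s\rangle$. The energy and the Casimirs $\int\langle\mathcal C_s(f_s)\rangle dx$ are conserved. By Ampère's law, $\varepsilon^3\phi_{xt}-J$ is independent of $x$. Integrating $u\,\partial_xP_s$ and $\partial_uP_s$, with argument $K_s+q_s\chi$, gives

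$$\int\langle u\chi_xg_s\rangle dx=0,\qquad \langle\chi_ug_s\rangle=-q_sm_s\langle ug_s\rangle. \tag{9}$$

Differentiating $D$ and using these facts with Eqs. (1) and (8), we obtain the exact identity

$$\frac{dD}{dt}=\int(\phi_x-W_x)(\varepsilon^2J_g-\varepsilon^5W_{xt})\,dx-\varepsilon^2\sum_s\int\Big[q_s\langle\rho h_s\rangle+\frac{\phi_x}{m_s}\langle\chi_uh_s\rangle\Big]dx. \tag{10}$$

The two fluxes in $J_g$ nearly cancel. Equations (2) and (9) give

$$\langle ug_i\rangle=\varepsilon^2(W_+-W_-)+O(\varepsilon^4W).$$

For the electrons, write $g_e=F_e\,e^{\varepsilon^2W}e^{\chi-\varepsilon^2W}$ and expand the last factor. The even part of $u\,\omega(u\mp1)-1$ is integrable, so $\langle uF_e\,\omega(u\mp1)\rangle=1+O(\varepsilon)$. Therefore

$$\langle ug_e\rangle=\varepsilon^2(W_+-W_-)+O(\varepsilon^3W).$$

It follows that $J_g=O(\varepsilon^3W)$, and the first integral in Eq. (10) is at most $C\varepsilon^{5/2}D^{1/2}$.

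For the electrons, $\int\langle\rho^2\rangle dx=O(\varepsilon)$, $\langle\chi_u^2\rangle=O(\varepsilon^5)$ and $\varepsilon^2/m_e=V^{-2}$. By the Cauchy–Schwarz inequality their terms are at most $C\varepsilon^{5/2}(1+\|\phi_x\|_2)D^{1/2}$. The ion terms are at most $C\varepsilon^2D+C\varepsilon^4\|\phi_x\|_2D^{1/2}$, since $R_i\ge cf_i$ on the support of $\rho$.

Finally, $\|\phi_x\|_2\le C(1+\varepsilon^{-5/2}D^{1/2})$. Hence $dD/dt\le C(D+\varepsilon^5)$, and on $|t|\le T$

$$D\le C\varepsilon^5,\qquad \|\phi_x\|_2\le C,\qquad \iint(h_e/\varepsilon^2)^2\,dx\,du\le C. \tag{11}$$

*Step 4: densities and field.* We have $\langle g_s\rangle=1+\varepsilon^2W+o(\varepsilon^2)$, using Eq. (2) for the ions. The lower bounds on $R_s$ give $\langle|h_s|\rangle=O(\varepsilon^{5/2})$ locally in $L^1$. This proves the claim on $n_s$.

In the thermal variable $v=V\varepsilon u$, the electron equation is

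$$V\varepsilon\,\partial_tf_e+v\,\partial_xf_e+\varepsilon^2\phi_x\partial_vf_e=0 .$$

By Eq. (11), $(f_e-F_e)/\varepsilon^2\to WF_e$ locally in $L^2(dx\,dv)$. Divide the equation by $\varepsilon^2$. Any weak limit $\bar\phi_x$ of the field then satisfies $vF_e\,(W_x-\bar\phi_x)=0$. Thus $\phi_x\to W_x$ weakly in $L^2_{\rm loc}(dx\,dt)$.

*Step 5: resonant electrons.* We use the following averaging lemma [6]. If $\theta,\theta_1,\theta_2$ are bounded in $L^2(\mathbb R^3)$ and $(\partial_t+u\partial_x)\theta=\theta_1+\partial_u\theta_2$, then $\int\theta\,b(u)\,du$ is bounded in $H^{1/4}(\mathbb R^2)$ for each smooth, compactly supported $b$.

Let $\theta_\varepsilon$ solve the electron equation in the true field, extended periodically, with fixed bounded data of compact support. By Eq. (11), $\phi_x\theta_\varepsilon$ is locally bounded in $L^2$. After localization, the lemma makes the velocity averages of $\theta_\varepsilon$ compact in $L^2_{\rm loc}$, so their products with $\phi_x$ pass to the limit.

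Every weak limit therefore solves the Liouville equation of Eq. (7), whose solution $\theta$ is unique. The equation gives weak equicontinuity in time, so convergence holds at each $t$. Both flows preserve the $L^2$ norm, so it is strong. For the same reason the result extends to data converging in $L^2$. In particular, $\theta_\varepsilon p_\varepsilon\to\theta p$ in $L^2$.

Choose the data so that $\theta=1$ on a given compact set at time $t$. On that set,

$$p_\varepsilon-p=(\theta_\varepsilon p_\varepsilon-\theta p)+(\theta-\theta_\varepsilon)p_\varepsilon .$$

This tends to zero in $L^1$, because Eq. (11) bounds $p_\varepsilon$ locally in $L^2$. ∎

### C. Variables that measure the outcome

The outgoing density pulses fix $a_\pm$ and $k_\pm$, and hence $\beta_\pm$. The only Schamel waves that could emerge are therefore the incoming ones. We call an orbit *trapped* when $\mathcal E_+<0$ or $\mathcal E_-<0$, and define the *defect*

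$$\Lambda(V,T)=\sum_\pm\iint_{\mathcal E_\pm<0}|p-p_\pm|\,dx\,dw\quad\text{at }t=T .$$

The trapped regions have finite area. By Theorem 1 and Eq. (11), $\Lambda$ is thus the limit of the same integral for the full solution. The collision is *elastic* if $\Lambda\to0$ as $T\to\infty$. A nonzero defect is of the same order as the trapped distribution that produces the $\phi^{3/2}$ term sustaining the wave.

Equation (7) implies

$$\frac{d}{dt}(\mathcal E_+-W_-)=-2U_-'(x+t), \tag{12}$$

with a mirror identity for $\mathcal E_-$. While $\mathcal E_+\le-\eta/2$, the distance $|x-t|$ is bounded, so $W_-$ and the right side are $O(e^{-2k_-|t|})$. Integration gives the following.

**Lemma 1.** *Fix $\eta>0$ and let $T_0$ be large. On either half-line $t\ge T_0$ or $t\le-T_0$, an orbit with $\mathcal E_\pm\le-\eta$ at one instant keeps $\mathcal E_\pm$ constant up to $C_\eta e^{-2k_\mp T_0}$, uniformly in $V$.*

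## III. Results and Discussion

### A. Three outcomes of a collision

**Theorem 2 (no collision is elastic).** *For all $V>0$, $a_\pm>0$ and $\beta_\pm<1$, $\liminf_{T\to\infty}\Lambda(V,T)>0$.*

The mechanism is that the left-moving wave displaces the electrons of the other wave, relative to their ion pulse, by

$$\Delta=\int_{-\infty}^{\infty}\Big[1-\Big(1+\frac{U_-(\xi)}{2V^2}\Big)^{-1/2}\Big]d\xi>0 . \tag{13}$$

**Theorem 3 (stripping of a weak hole).** *Fix $V$, $U_-$ and $k_+$. Let $T\to\infty$ and then $a_+\to0$, with $\beta_+$ given by Eq. (5). The fraction of its trapped area that the right-moving wave loses tends to*

$$\tanh(k_+\Delta/8).$$

This fraction tends to one as $V\to0$ or $k_+\to\infty$.

For slow collisions, let $S_\pm=2\sqrt2\int\sqrt{U_\pm}\,dx$ be the incoming trapped areas.

**Theorem 4 (slow collisions).** *Let $V\to0$ and $T\to\infty$, at any relative rate.*

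*(a) The area of the orbits trapped at both $t=-T$ and $t=T$ tends to*

$$S_0=2\sqrt2\int\sqrt{U_++U_-}\;dx<S_++S_- .$$

*(b) If $\beta_+=\beta_-=0$, then $\Lambda\to0$. If $\beta_+\beta_-\ne0$, then $\liminf\Lambda>0$.*

*(c) Let the waves be equal, and let $A(E)$ be the area inside the energy level $E$ of one wave. Define $E_*$ by*

$$A(E_*)=A(0)/\sqrt2 .$$

*Apart from a set of vanishing area, trapped orbits with incoming energy below $E_*$ recover that energy in one of the outgoing waves, and those above $E_*$ are lost. Moreover,*

$$\Lambda\to2|\beta|\int_{E_*}^0|E|\,dA(E). \tag{14}$$

Equal waves thus lose about 29% of their trapped area, however slow the collision. The lost layers are shallow. A hand quadrature gives $E_*\approx-0.11a$, and these layers carry about 3% of a hole's deficit below the flat top.

At fixed amplitude, $M-1$ is proportional to $1-\beta$. By Eq. (14), the defect therefore vanishes at the Mach number of the flat-topped wave and grows linearly beyond it. In Ref. [10], $\beta$ went from $0$ to $-2.75$ as $M$ went from $1.1$ to $1.75$. The gradual loss of stability seen there is consistent with this law, although those runs are not in the asymptotic regime.

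### B. Displacement of the trapped electrons

Put $y=x-t$ and $\xi=x+t$, so that $\mathcal E_+=\frac12V^2\dot y^2-U_+(y)$.

**Lemma 2.** *Fix $V$ and $U_-$, let $\nu\to0$, and consider the time window $|t-t_c|\le\nu^{-1/2}$. Suppose an orbit enters it with $y=-2t_c+O(1)$ and $\dot y=O(\nu)$. Suppose also that $U_+'=O(\nu^2)$ within any fixed distance of this position. Then, across the window, $y$ increases by $\Delta+o(1)$ and $\dot y$ changes by $o(\nu)$.*

*Proof.* Define $v_r>0$ by $v_r^2=\dot\xi^2-2U_-(\xi)/V^2$. Equation (7) gives $v_r\dot v_r=\dot\xi\,U_+'(y)/V^2$. On entry, $\xi=-2\nu^{-1/2}+O(1)$, so $v_r=2+\dot y+o(\nu)$.

As long as $1<v_r<3$ and $y$ has moved by less than $\Delta+1$, we have $\dot v_r=O(\nu^2)$. The total change of $v_r$ is then $O(\nu^{3/2})$. Now write

$$\dot y=(v_r-2)+\Big[1-\Big(1+\frac{2U_-(\xi)}{V^2v_r^2}\Big)^{-1/2}\Big]\dot\xi .$$

The first term integrates to $O(\nu^{1/2})$. The second is nonnegative and integrates to at most $\Delta+o(1)$. The provisional bounds therefore hold throughout, and the full integral is $\Delta+o(1)$. On exit, $U_-$ is again exponentially small, so $\dot y=v_r-2+o(\nu)$. ∎

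*Proof of Theorem 2.* Take $Y$ large, $\nu^2=U_+(Y)$ and $t_c=-Y/2$. Consider the orbits that enter the window with

$$Y<y<Y+1,\qquad \dot y>0,\qquad \tfrac12V^2\dot y^2=\mu\,U_+(y),$$

where $\mu$ ranges over a fixed closed interval inside $(e^{-k_+\Delta},1)$. They form a set of positive area.

On entry, $\mathcal E_+=(\mu-1)U_+(y)<0$. The tail of $U_+$ is exponential, so Lemma 2 gives on exit

$$\mathcal E_+=\big(\mu-e^{-k_+\Delta}+o(1)\big)\,U_+(y)>0,$$

where $y$ is the entry position. Both energies are of order $\nu^2$.

Before the window, $\mathcal E_+\le-c\nu^2$ implies $y\le Y+O(1)$, hence $\xi\le2(t-t_c)+O(1)$. After it, $\mathcal E_+>0$ keeps $\dot y>0$, hence $\xi\ge2(t-t_c)-O(1)$. By Eq. (12), $\mathcal E_+$ changes by only $O(\exp(-c\nu^{-1/2}))=o(\nu^2)$ on either half-line. These orbits are therefore trapped in the whole past and free in the whole future.

Equation (7) is invariant under $(x,t)\to(-x,-t)$. The image orbits arrive free, with $w>V$ and $\mathcal E_+\ge c\nu^2$, and leave trapped, with $\mathcal E_+=O(\nu^2)$. At $t=-T$ they are far from the left-moving wave, so $p_-+w^2/2\to0$ as $T\to\infty$. By Eq. (3) they carry $p\le-V^2/2-c\nu$.

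The outgoing Schamel wave would require $p_+=-V^2/2+O(\nu^2)$ on the same orbits. For a fixed, sufficiently large $Y$, these values differ by a positive amount on a set of positive area, for all large $T$. ∎

*Proof of Theorem 3.* Take $\nu^2=a_+$ and $t_c=0$. Orbits with incoming $\mathcal E_+\le-\eta a_+$ have $y=O(1)$ and $\dot y=O(\nu)$. Outside the window, as long as $\mathcal E_+=O(\nu^2)$, we have $\dot\xi\ge1$ and $|\xi|\ge\nu^{-1/2}$. Equation (12) then conserves $\mathcal E_+$ up to $o(\nu^2)$.

Inside the window, Lemma 2 maps $(y,\dot y/\nu)$ to $(y+\Delta,\dot y/\nu)+o(1)$. In the limit, an orbit remains trapped exactly when

$$\tfrac12V^2\dot y^2<\min\{U_+(y),\,U_+(y+\Delta)\}.$$

Letting $\eta\to0$, the retained fraction is

$$\frac{2\int_{\Delta/2}^\infty\mathrm{sech}^2(k_+y/4)\,dy}{\int_{-\infty}^\infty\mathrm{sech}^2(k_+y/4)\,dy}=1-\tanh\frac{k_+\Delta}{8}.\qquad∎$$

### C. Internal dynamics during slow collisions

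Let $H=w^2/2-W$, so that $\dot H=-W_t$ along orbits. Let $\mathcal A(E,t)$ be the area of $\{H<E\}$, and put $S(t)=\mathcal A(0,t)=2\sqrt2\int\sqrt W\,dx$. We use the classical adiabatic theorem [1]: while an orbit stays in a compact family of regular closed level curves, the area inside its curve changes by $O(V)$ in bounded time.

*Proof of Theorem 4.* For large $|t|$ and small $V$, the trapped set and $\{H<0\}$ differ by a small area. The layers $-\eta<\mathcal E_\pm<0$ also have small area when $\eta$ is small. By Lemma 1, it therefore suffices to follow the orbits on a fixed interval $|t|\le T_0$, let $V\to0$, and then let $T_0\to\infty$.

On this interval the functions $H(t)$ are uniformly Lipschitz. Any sequence of orbits of bounded energy thus has a subsequence on which $H(t)$ converges uniformly to a limit $E(t)$.

*Step 1: the trapped area shrinks on approach.* We have

$$\sqrt{W_+}+\sqrt{W_-}-\sqrt W=\frac14\int_0^{W_+}\!\!\int_0^{W_-}(\alpha+\alpha')^{-3/2}\,d\alpha'\,d\alpha .$$

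The sets $\{W_+>\alpha\}$ and $\{W_->\alpha'\}$ are intervals centred at $\pm t$, and their overlap does not increase with $|t|$. Integration over $x$ shows that $S(t)$ is nondecreasing in $|t|$. It runs from $S_0$ at $t=0$ to $S_++S_-$ at infinity.

*Step 2: fast electrons are not captured.* While $H\ge\eta/2$, the velocity keeps its sign and $|\dot x|\ge\sqrt\eta/V$. The total change of $H$ is then at most $2(a_++a_-)/(\sqrt\eta/V-1)$. Hence an orbit that is trapped at some time has $H\le o(1)$ at all times.

*Step 3: orbits bound at $t=0$ stay bound.* All critical points of $W$ lie between the crests, where $W\ge W_{\min}(T_0)>0$. For $-W_{\min}<E<0$ the level set is one regular closed curve, so $\mathcal A(E(t),t)$ is constant in that range.

Suppose $E(0)<0$ and $E$ first reaches zero at $t_1>0$. For $t_2$ slightly below $t_1$, continuity gives

$$S(t_1)=\mathcal A(E(t_2),t_2)<S(t_2),$$

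which contradicts Step 1. Negative times are treated in the same way. Thus, for each $\eta>0$ and small $V$, $H(0)\le-\eta$ implies $H(\pm T_0)<0$.

*Step 4: expelled orbits do not return.* Consider orbits with $H(\pm T_0)<0$ but $H(0)\ge0$. Discard those with $|x(-T_0)|>L$ or $|x(T_0)|>L$, whose area vanishes as $L\to\infty$. By Step 2, those with $|x(0)|\le L$ lie in a shrinking layer around $H=0$, whose area vanishes as $V\to0$.

Suppose $x(0)>L$. If $w(0)\le0$, the orbit has come monotonically from a turning point at or beyond $x(0)$, reached during $[-T_0,0]$. If $w(0)\ge0$, it moves monotonically to such a point during $[0,T_0]$. In either case,

$$\tfrac12w(0)^2\le\int_{x(0)}^\infty\max_{|t|\le T_0}|W_x|\,dx\le Ce^{-cx(0)} .$$

The area of this region vanishes as $L\to\infty$, uniformly in $V$. The case $x(0)<-L$ is the same. The retained orbits are therefore those with $H(0)<0$, up to vanishing area. This proves (a).

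*Step 5: the replacement electrons.* Newly trapped orbits fill the area $S_++S_--S_0$. By Step 2, their incoming energy tends to zero. At $t=-T$, one of $W_\pm$ is exponentially small at each $x$, so Eq. (3) shows that they carry $p=o(1)$.

The Schamel wave requires $p_\pm=-\beta_\pm\mathcal E_\pm+o(1)$. If neither $\beta_\pm$ vanishes, the mismatch on this area is bounded below. If both vanish, $p$ and $p_\pm$ tend to zero on all outgoing trapped orbits. This proves (b).

*Step 6: equal waves.* By rescaling, take $a=k=1$. Put $B=\cosh(t/2)$, $\zeta=2/[B+\cosh(x/2)]$ and $z=(B^2-1)\zeta\le2B-2$. Then

$$W=\zeta^2\big[(2B-z)^2-2\big],\qquad \frac{\partial W}{\partial\zeta}=4\zeta\,(z^2-3Bz+2B^2-1).$$

Only the smaller root of the quadratic can lie below $2B-2$, and it does so exactly when $B>3/2$. Define $t_*>0$ by $\cosh(t_*/2)=3/2$. There is one well for $|t|\le t_*$, and there are two mirror-image wells otherwise. The total area $\mathcal A$ is consequently an adiabatic invariant on every regular negative level.

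It remains to control the critical levels. Let $\tau_\eta$ be the time an orbit spends with $H$ within $\eta$ of a critical value. By Liouville's theorem, $\iint\tau_\eta\,dx\,dw$ is independent of $V$ and vanishes as $\eta\to0$. Given $\delta>0$, choose $\eta_j$ so that this integral is at most $\delta4^{-j}$. Outside a set of area $\delta$, we then have $\tau_{\eta_j}\le2^{-j}$ for all $j\ge1$.

Any limit $E(t)$ of such orbits is critical only on a null set of times. If $E(0)<0$, then $I(t)=\mathcal A(E(t),t)$ is continuous and locally constant off that set. On that set, $I$ equals either zero or the figure-eight area

$$2\sqrt2\int[W(x,t)-W(0,t)]_+^{1/2}dx,$$

which is $C^1$ for $|t|>t_*$. The range of $I$ therefore has measure zero, so $I$ is constant.

Since $\delta$ is arbitrary and $W$ is even in $t$, the retained orbits recover their energy, apart from a set of vanishing area. They are the orbits with $I<S_0=\sqrt2A(0)$. As $T_0\to\infty$, $\mathcal A(E,\pm T_0)\to2A(E)$, so this condition becomes $E<E_*$. The layers above $E_*$ are refilled with $p=o(1)$ by Step 5, which gives Eq. (14). ∎

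The same analysis gives the number of rotations.

**Corollary.** *For equal waves with $a=1$, let $N$ be the number of turns of a retained orbit about $x=w=0$ during $|t|\le T_0$, where $T_0$ exceeds the merging time. As $V\to0$, $VN$ approaches a function of $I$, apart from a set of vanishing area. For the cores, $I\to0$, this function tends to $1/\sqrt{10}$.*

*Proof.* Rescaling $x$ and $t$ together leaves $N$ unchanged, so take $k=1$. Since $W_x(0,t)=0$, the angular velocity about the origin is at most $C/V$. Times near critical levels therefore contribute nothing to $VN$ in the limit. At other times the orbit makes one turn per period $V\partial_E\mathcal A$ if it encloses the origin, and none otherwise.

As $I\to0$, it encloses the origin only for $|t|<t_*$. Its frequency there tends to $\Omega/V$, where

$$\Omega^2=-2U''(t)=\tfrac12\,\mathrm{sech}^4(t/4)\,\big[1-5\tanh^2(t/4)\big].$$

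Bounded convergence and the substitution $\tau=\tanh(t/4)$ give

$$VN\to\frac1{2\pi}\int_{-t_*}^{t_*}\Omega\,dt=\frac{\sqrt2}{\pi}\int_{-1/\sqrt5}^{1/\sqrt5}\sqrt{1-5\tau^2}\,d\tau=\frac1{\sqrt{10}} .\qquad∎$$

In physical units, $N\simeq[e\phi_{\max}/(10\,m_ec_s^2)]^{1/2}$. For hydrogen and amplitudes of $0.05$–$0.1\,T_e/e$, this is about three to four turns. That is of the order of the 2.5 turns counted at $M=1.1$ in Ref. [10].

## IV. Conclusions

The head-on collision of two Schamel waves near the sound speed has been derived from the two-species Vlasov–Poisson equations. The density pulses survive the encounter, but the trapped distribution changes for every $V>0$. In this limit the waves are therefore not solitons at the kinetic level, and exact net neutrality does not make them so.

The outcome is set by the trapping parameters, the relative size of the waves and $V$. Flat-topped waves recover in the slow limit, because the replacement electrons have the same phase-space density as the lost ones. Equal holes or humps keep only the inner $1/\sqrt2$ of their trapped area. A weak hole loses the fraction $\tanh(k_+\Delta/8)$, which can be arbitrarily close to one.

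The results have two limitations. The limit $\varepsilon\to0$ is taken first, so the theorems do not describe collisions at $M=1.5$ or $1.75$, or the growth of the rotation number with $M$ reported in Ref. [10]. They also stop before the longer time $t\sim1/\varepsilon$, on which the potential can adjust to the damaged trapped population. That adjustment, and hence the number of collisions a wave can survive, remains open.
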